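\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\aE}{\alpha_E}
\newcommand{\aP}{\alpha_P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\bf\emph{Step #1}:}}
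\newcommand{\case}[1]{\medskip\noindent{\bf\emph{Case #1}:}}

\begin{document}

\title[Serrin and Fujita exponents of nonlinear L\'evy operators]{The Serrin and Fujita exponents of fully nonlinear L\'evy operators with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which \(q>1\) the inequalities
\[
  -\I u\ge u^q\quad\text{in }\RN,\qquad\qquad u_t-\I u\ge u^q\quad\text{in }\RN\times(0,\infty)
\]
have positive super-solutions. Here \(\I\) is a Bellman--Isaacs operator built from centered L\'evy operators with a finite moment of order larger than two, whose tails are comparable to a non-increasing radial profile \(J\). At large scales \(\I\) behaves like a second order operator \(F\), with elliptic and parabolic scaling exponents \(\aE\) and \(\aP\). Let \(\beta=2/(q-1)\). The first inequality is solvable if and only if \(\beta<\aE\) and \(r^{\beta+2}J(r)\) is bounded, and the second if and only if \(\beta<\aP\) and \(r^{\beta}J(r)\) is bounded. Thus, in contrast with the linear case, the critical exponents of \(\I\) need not be those of \(F\), and they can belong to the existence range. All endpoints are included, and neither convexity nor rotational invariance is assumed.
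\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}

The existence of positive solutions of a semilinear inequality in the whole space is usually decided by a critical exponent, which reflects how fast the diffusion allows a positive function to decay. For \(-\Delta u\ge u^q\) with \(N\ge3\) this is the Serrin exponent \(N/(N-2)\), see \cite{Gid80}. For \(u_t-\Delta u\ge u^q\) it is the Fujita exponent \(1+2/N\), see \cite{Fuj66}. Throughout the paper
\[
  N\ge2,\qquad q>1,\qquad \beta\coloneqq\frac2{q-1},\qquad\text{so that }\beta q=\beta+2 .
\]

Consider first second order operators. Let \(F\) be uniformly elliptic and positively homogeneous, with the sign convention of the Laplacian. Armstrong, Sirakov and Smart \cite{ASS11} constructed a fundamental solution of \(F(D^2u)=0\), homogeneous of a degree \(-\aE\). Armstrong and Sirakov \cite{AS11}, extending the work of Cutr\`\i\ and Leoni \cite{CL00} on Pucci's operators, proved that \(-F(D^2u)\ge u^q\) has a positive super-solution exactly when \(\beta<\aE\). In the same way, \(u_t=F(D^2u)\) has a positive self-similar solution which decays like \(t^{-\aP/2}\) \cite{AT10,MQ11}, and Meneses and Quaas \cite{MQ11} identified the Fujita exponent as \(1+2/\aP\). Linear operators have \(\aE=N-2\) and \(\aP=N\). For nonlinear ones, both numbers can be arbitrarily large in a fixed dimension.

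\medskip

For nonlocal operators, the Serrin exponent has been studied mostly for kernels of fractional type, which have infinite variance. Felmer and Quaas \cite{FQ11} treated extremal operators of fractional order. Linear operators are considered in \cite{GLX26,KL26}, and sums of fractional \(p\)-Laplacians in \cite{DPPQ26}. For kernels of finite variance the known results concern linear diffusion. The Fujita exponent of \(u_t=k*u-u+u^q\) is \(1+2/N\) when the radial density \(k\) has compact support \cite{GMQ10}, and Alfaro \cite{Alf17} showed that a finite second moment is enough. So the tail of the kernel plays no role once the variance is finite. To our knowledge, neither exponent has been determined for fully nonlinear operators with such kernels.

\medskip

\noindent\textbf{Aim of this paper.} We find both exponents for nonlocal and mixed local--nonlocal Bellman--Isaacs operators, and we show that the principle just described fails for them. Let
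\[
  \I u\coloneqq\inf_a\sup_bL_{ab}u,\qquad
  L_{ab}u(x)\coloneqq\tr(A_{ab}D^2u(x))+\int_{\RN}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\big)\,\nu_{ab}(dy).
\]
The indices range over arbitrary sets, the \(A_{ab}\) are non-negative symmetric matrices, and the \(\nu_{ab}\) are non-negative measures on \(\RN\setminus\{0\}\). We make two standing assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item There are \(0<\lambda\le\Lambda\) such that, for all \(a,b\),
\[
  \lambda I\le\Sigma_{ab}\coloneqq A_{ab}+\frac12\int_{\RN}y\otimes y\,\nu_{ab}(dy)\le\Lambda I .
\]
\item There are \(K,r_0\ge1\), \(\eta\in(0,1]\) and a non-increasing function \(J\colon[1,\infty)\to[0,\infty)\), with \(J(r)\le Kr^{-N-2-\eta}\), such that, for all \(a,b\),
\[
  K^{-1}J(2|y|)\le\nu_{ab}(B_{r_0}(y))\le KJ(|y|/2)\qquad\text{for }|y|\ge2r_0 .
\]
\end{enumerate}
The two-sided bound holds if the \(\nu_{ab}\) have densities comparable to \(J(|y|)\) outside a ball. Bounded jumps correspond to \(J=0\). The matrices \(A_{ab}\) may vanish, and the measures may be finite or atomic, so \(\I\) need not have any regularizing effect. On quadratic polynomials, \(\I\) coincides with the uniformly elliptic operator
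\[
  F(M)\coloneqq\inf_a\sup_b\tr(\Sigma_{ab}M).
\]
From now on \(\aE\) and \(\aP\) are the exponents of this \(F\) (see Section~\ref{sec:barrier}). We study viscosity super-solutions, in the sense of Definition~\ref{def:visc}, of
\begin{align}
  -\I u&\ge u^q\quad\text{in }\RN,\label{eq:LE}\\
  u_t-\I u&\ge u^q\quad\text{in }\RN\times(0,\infty).\label{eq:Fu}
\end{align}

\medskip

\noindent\textbf{Main results.} For each inequality we obtain a necessary and sufficient condition.

\begin{theorem}[Elliptic dichotomy]\label{thm:E}
Assume \textup{(H1)} and \textup{(H2)}, and consider the condition
\begin{equation}\label{eq:condE}
  \beta<\aE\qquad\text{and}\qquad\sup_{r\ge1}r^{\beta+2}J(r)<\infty .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:condE} fails, then \eqref{eq:LE} has no positive super-solution, either in \(\RN\) or in the exterior of a ball.
\item If \eqref{eq:condE} holds, then \eqref{eq:LE} has a super-solution in \(\RN\) with \(0<u\le C(1+|x|)^{-\beta}\).
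\end{enumerate}
\end{theorem}

\begin{theorem}[Parabolic dichotomy]\label{thm:P}
Assume \textup{(H1)} and \textup{(H2)}, and consider the condition
\begin{equation}\label{eq:condP}
  \beta<\aP\qquad\text{and}\qquad\sup_{r\ge1}r^{\beta}J(r)<\infty .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:condP} fails, then \eqref{eq:Fu} has no positive super-solution.
\item If \eqref{eq:condP} holds, then \eqref{eq:Fu} has a super-solution with \(0<u\le C(1+t+|x|^2)^{-\beta/2}\).
\end{enumerate}
\end{theorem}

No growth condition is imposed in parts (i). When the Cauchy problem obeys a comparison principle, Theorem~\ref{thm:P} is the usual Fujita alternative: either no positive solution is global, or all small non-negative compactly supported data give global solutions. For power tails the two theorems read as follows.

\begin{corollary}[Power tails]\label{cor:power}
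Let \(J(r)=r^{-N-\sigma}\) with \(\sigma>2\). If \(\aE\le0\), then \eqref{eq:LE} has no positive super-solution. If \(\aE>0\), it has one if and only if
\[
  q>1+\frac2{\aE}\quad\text{when }\aE\le N+\sigma-2,\qquad\quad
  q\ge1+\frac2{N+\sigma-2}\quad\text{when }\aE>N+\sigma-2 .
\]
Inequality \eqref{eq:Fu} has a positive super-solution if and only if
\[
  q>1+\frac2{\aP}\quad\text{when }\aP\le N+\sigma,\qquad\quad
  q\ge1+\frac2{N+\sigma}\quad\text{when }\aP>N+\sigma .
\]
\end{corollary}

The second alternatives never occur for linear operators. In them the exponent does not depend on \(F\), and it belongs to the existence range. By Example~\ref{ex}, for every \(N\ge2\) and every \(\sigma>2\) there are operators for which they occur. Hence no fixed number of moments guarantees that \(\I\) and \(F\) have the same exponents.

\medskip

The two conditions in \eqref{eq:condE} come from two terms. On a profile of size \(|x|^{-\beta}\), the operator \(-F\) produces a term of order \(|x|^{-\beta-2}\), which can be made positive if \(\beta<\aE\). The jumps from \(x\) back to the center produce a negative term of order \(J(|x|)\) times the mass of the profile. To absorb the second term into the first we spread the profile by a large parameter, as is done for sums of fractional \(p\)-Laplacians in \cite[Proposition~3.4 and Theorem~4.2]{DPPQ26}. This works even when the two terms have the same order, and that is why the endpoint can be an existence case. Nonexistence follows from a lower bound of Hadamard type and a universal upper bound, with a logarithmic gain in the critical case, as in \cite{CL00,AS11,FQ11}.

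The main difficulty is that \(F\) is not convex. Its fundamental solutions are only known to be \(C^{1,\gamma}\), so we cannot evaluate \(\I\) on barriers built from them. A compactness argument would not reach the endpoints \(\beta=\aE\) and \(\beta=\aP\), where the errors must be summable over dyadic scales. Proposition~\ref{prop:contact} solves this problem. It shows that at scale \(R\) any Lipschitz viscosity sub-solution for \(F\) can be used as a test function for \(\I\), with a relative error \(R^{-\theta}\) and an explicit tail term. Its local part adapts the method of Caffarelli and Souganidis \cite{CS08} for the convergence rate of monotone schemes, extended to parabolic equations by Turanova \cite{Tur15}. It rests on the \(W^{3,\eps}\) estimate of Daniel \cite{Dan15}.

When all \(\nu_{ab}\) vanish, Theorem~\ref{thm:E} is the result on super-solutions in \cite{AS11}. For linear operators, the moment assumption in \cite{Alf17} is weaker than ours. We do not treat infinite variance, or families whose tails are not mutually comparable.

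\medskip

\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} contains the definitions and the proof of Proposition~\ref{prop:contact}. Section~\ref{sec:barrier} collects the estimates for the barriers. Parts (ii) of the two theorems are proved in Section~\ref{sec:existence} and parts (i) in Section~\ref{sec:liouville}. Section~\ref{sec:examples} is devoted to examples.

%=====================================================================
\section{Preliminaries and notation}\label{sec:prelim}

Points of \(\R^{N+1}\) are written \(X=(x,t)\), and \(|X|\) is the Euclidean norm. The operators \(\nabla\) and \(D^2\) act on \(x\). For the cylinder \(Q=Q_R(x_0,t_0)\coloneqq B_R(x_0)\times(t_0-R^2,t_0]\) we put
\[
  \|w\|_Q\coloneqq\sup_Q|w|+R\sup_{(x,t)\ne(y,s)\in Q}\frac{|w(x,t)-w(y,s)|}{|x-y|+|t-s|^{1/2}},
\]
and we abbreviate \(Q_R(0,0)\) to \(Q_R\). A \emph{paraboloid} is the sum of a polynomial of degree at most two in \(x\) and a multiple of \(t\). We write \(\M^+(M)\coloneqq\sup_{\lambda I\le A\le\Lambda I}\tr(AM)\), so that \(F(M+M')\le F(M)+\M^+(M')\). The letters \(c\) and \(C\) denote positive constants that may change from line to line.

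\subsection{Test functions and viscosity solutions}
A \emph{strip} is the product of \(\RN\) and an interval of times. A \emph{test function} is a \(C^2\) function on a strip which is bounded from above and whose Hessian in \(x\) is bounded and uniformly continuous. For functions with bounded Hessian, (H1) and Taylor's formula give
\begin{equation}\label{eq:basic}
  \I\varphi-\I\psi\ge\inf_{a,b}L_{ab}(\varphi-\psi),\qquad
  |\I\varphi-\I\psi|\le N\Lambda\|D^2(\varphi-\psi)\|_\infty .
\end{equation}
In particular \(\I\varphi\) is continuous for every test function. Moreover \(\I P=F(D^2P)\) for every paraboloid \(P\). Averaging over balls of radius \(r_0\), we deduce from (H1) and (H2) that
\begin{equation}\label{eq:moment}
  \int_{\{|y|>r\}}|y|^2\,\nu_{ab}(dy)\le Cr^{-\eta}\qquad\text{for all }r>0 .
\end{equation}

We use the definition by global test functions, see \cite{BI08}.

\begin{definition}\label{def:visc}
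Let \(u\) be real-valued, lower semicontinuous and bounded from below on a strip. Let \(\mathcal O\) be an open subset of the strip, and let \(f\) be continuous. We call \(u\) a \emph{super-solution} of \(u_t-\I u\ge f(X,u)\) in \(\mathcal O\) if
\begin{equation}\label{eq:test}
  \varphi_t(X_0)-\I\varphi(X_0)\ge f(X_0,u(X_0))
\end{equation}
whenever \(X_0\in\mathcal O\) and \(\varphi\) is a test function with \(\varphi(X_0)=u(X_0)\) and \(\varphi\le u\) in an open strip containing \(X_0\).
\end{definition}

Elliptic super-solutions are those that do not depend on \(t\). For them it is equivalent to use only test functions that do not depend on \(t\). A \emph{positive super-solution in the exterior of a ball} is defined and non-negative in \(\RN\), and it is positive and satisfies the inequality in a set \(\{|x|>R_0\}\).

A function \(v\) is a \emph{sub-solution} of \(v_t-\I v\le g\) if \(u=-v\) is a super-solution of \(u_t-\widetilde\I u\ge-g\), where \(\widetilde\I\varphi\coloneqq-\I(-\varphi)\). Everything in this section holds, with the same proofs, for \(\widetilde\I\) and \(\widetilde F(M)\coloneqq-F(-M)\). Inequalities involving \(F\) are understood in the usual viscosity sense \cite{CIL92}.

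\begin{lemma}[Touching from the past]\label{lem:past}
Inequality \eqref{eq:test} remains true if the condition \(\varphi\le u\) is only required for \(t\le t_0\).
\end{lemma}

\begin{proof}
Fix \(\eps>0\) and let \(\varphi_n\coloneqq\varphi-\eps|X-X_0|^2-n(t-t_0)_+^3\). On a thin closed strip around \(t_0\), the function \(u-\varphi_n\) attains a non-positive minimum at some \(X_n\). Since \(u-\varphi\) is bounded from below, the sequence \(X_n\) is bounded and \((t_n-t_0)_+\to0\). Lower semicontinuity then gives \(X_n\to X_0\) and \(u(X_n)\to u(X_0)\). Apply \eqref{eq:test} at \(X_n\) to \(\varphi_n\) plus a constant. The term containing \(n\) is non-positive and can be dropped. Now let \(n\to\infty\) and then \(\eps\to0\), using \eqref{eq:basic}.
\end{proof}

\subsection{Tools from the local theory}
In the next three facts \(\mu\) is a constant with \(|\mu|\le2\), and \(C\), \(\gamma_0\), \(\eps_*\) depend only on \(N\), \(\lambda\), \(\Lambda\). For the first two see \cite{Wan92,CKS00,IS13}. The third is \cite[Theorem~1.2]{Dan15}.

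\begin{enumerate}[label=(P\arabic*)]
\item The equation \(h_t-F(D^2h)=\mu\) obeys the comparison principle. Let \(\|w\|_{Q_1}\le1\), and extend \(w\) by \(w(x,0)\) for \(t>0\). Then there is a solution \(h\) in \(B_1\times(-1,1)\) equal to \(w\) on the parabolic boundary, and \(\|h\|_{C^{\gamma_0}}\le C\) up to the boundary, for some \(\gamma_0\in(0,\frac12]\). Every solution in \(Q_1\) with \(\mu=0\) satisfies \(\|h\|_{Q_{2/3}}\le C\sup_{Q_1}|h|\).

\item (Aleksandrov--Bakelman--Pucci--Krylov--Tso estimate.) Let \(\omega\in C(\overline{Q_1})\) satisfy \(\omega_t-\M^+(D^2\omega)\le K_0\) for a constant \(K_0>0\), with \(\omega\le0\) on the parabolic boundary. Then \(\sup\omega\le CK_0|\Gamma|^{1/(N+1)}\). Here \(\Gamma\) is the set of points \(X_0\in Q_1\) at which \(\omega(X_0)\ge0\) and there is \(\xi\in\RN\), with \(|\xi|\le\omega(X_0)\), such that
\[
  \omega(x,t)\le\omega(X_0)+\xi\cdot(x-x_0)\qquad\text{for all }(x,t)\in Q_1\text{ with }t\le t_0 .
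\]
This set contains the contact set of \(\omega\) with the monotone concave envelope of \(\omega_+\).

\item Let \(h\) solve \(h_t-F(D^2h)=\mu\) in \(Q_1\) with \(|h|\le1\), and let \(S>0\). For all \(X_0\in B_{1/2}\times(-\frac12,-\frac14)\) outside a set of measure at most \(CS^{-\eps_*}\), there is a paraboloid \(P_0\) with
\begin{equation}\label{eq:cubic}
  |h(x,t)-P_0(x,t)|\le S\big(|x-x_0|^3+|t-t_0|^{3/2}\big)
\end{equation}
in \(Q_{1/4}(X_0)\).
\end{enumerate}

\subsection{From local to nonlocal inequalities}
We first show that a viscosity sub-solution which touches a function from below can be replaced by a paraboloid, with polynomial control of all parameters. The argument is a variant of those in \cite{CS08,Tur15}.

\begin{lemma}[Replacement by a paraboloid]\label{lem:parab}
There are \(k\ge1\) and \(\eps_0\in(0,1)\), depending only on \(N\), \(\lambda\), \(\Lambda\), with the following property. Let \(0<\eps\le\eps_0\) and \(|\mu|\le1\). Let \(w\in C(\overline{Q_1})\) satisfy \(\|w\|_{Q_1}\le1\) and \(w_t-F(D^2w)\le\mu\). Let \(v\colon\overline{Q_1}\to\R\) be lower semicontinuous, with \(v\ge w\) and \(v(0,0)=w(0,0)\). Then there are a cylinder \(Q_\delta(X_1)\subset Q_1\) with \(\delta=\eps^k\), and a paraboloid \(P\) with coefficients bounded by \(\eps^{-k}\), such that
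\[
  P\le v\ \text{ in }Q_\delta(X_1),\qquad P(X_1)=v(X_1),\qquad P_t-F(D^2P)\le\mu+\eps .
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on \(N\), \(\lambda\), \(\Lambda\).

\step1 Replacement of \(w\) by a solution. Let \(h\) be given by (P1), with right-hand side \(\mu+\eps/2\). Put \(c_0\coloneqq1/(2+4N\Lambda)\). The function \(w+c_0\eps(1+t)(1-|x|^2)\) is a sub-solution of the same equation in \(Q_1\), so
\[
  h(0,0)\ge w(0,0)+c_0\eps .
\]
By the H\"older estimate we can choose \(\rho=c\,\eps^{1/\gamma_0}\) so that \(h-w\le c_0\eps/8\) in \(\overline{Q_1}\setminus G\), where
\[
  G\coloneqq\{|x|\le1-2\rho,\ -1+2\rho\le t\le0\}.
\]

\step2 A large contact set. For \(X\in\overline{Q_1}\) let
\[
  \hat v(X)\coloneqq\min_{X'\in\overline{Q_1}}\Big\{v(X')+\frac{|X-X'|^2}\kappa\Big\},\qquad
  \omega\coloneqq h-\hat v-\frac{c_0\eps}2 ,
\]
where \(\kappa=c\rho^2\). Since \(v\ge w\) and \(w\) is H\"older continuous with exponent \(\frac12\), we have \(w-C\kappa^{1/3}\le\hat v\le v\). As \(\rho^2\le\eps^4\), a small \(c\) in the choice of \(\kappa\) gives
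\[
  \omega<0\ \text{ in }\overline{Q_1}\setminus G,\qquad \omega(0,0)\ge\frac{c_0\eps}2,\qquad\omega\le C .
\]
If \(\omega(X)\ge0\) and \(X'\) realizes the minimum for \(X\), then \(|X-X'|^2\le C\kappa\le\rho^2\).

The function \(\omega\) is continuous. Suppose that a smooth \(\varphi\) touches \(\omega\) from above at \(X\), and let \(X'\) realize the minimum for \(X\). Then \(\varphi+|\cdot-X'|^2/\kappa\), plus a constant, touches \(h\) from above at \(X\). Hence \(\omega_t-\M^+(D^2\omega)\le C/\kappa\). By (P2), the set \(\Gamma\) satisfies
\[
  \Gamma\subset G,\qquad|\Gamma|\ge c(\eps\kappa)^{N+1}.
\]

\step3 A contact point with an expansion. Cover \(G\) by \(C\rho^{-N-2}\) translates of \(B_{\rho/2}\times(-\frac{\rho^2}2,-\frac{\rho^2}4)\) centered at points of \(G\). The corresponding translates of \(Q_\rho\) lie in \(B_1\times(-1,1)\). We rescale and apply (P3) in each of them. Outside a subset of \(G\) of measure at most \(C(S\rho^3)^{-\eps_*}\), every \(X_0\in G\) has a paraboloid \(P_0\) satisfying \eqref{eq:cubic} in \(Q_{\rho/4}(X_0)\).

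Take for \(S\) a negative power of \(\eps\) so large that this measure is smaller than \(|\Gamma|\). Then we can fix such a point \(X_0\) in \(\Gamma\). The coefficients of \(P_0\) are bounded by \(CS\rho^{-2}\), because \(|P_0|\le CS\) in \(Q_{\rho/4}(X_0)\). Since \(h\) is a viscosity solution, \eqref{eq:cubic} implies \(\partial_tP_0-F(D^2P_0)\le\mu+\eps/2\).

\step4 Conclusion. Let \(\xi\) be the slope in (P2), let \(\delta\le\rho/4\), and set
\[
  P_1\coloneqq P_0-S\delta\big(|x-x_0|^2+t_0-t\big)-\omega(X_0)-\xi\cdot(x-x_0)-\frac{c_0\eps}2 .
\]
Since \(\hat v=h-\omega-c_0\eps/2\), we have \(P_1\le\hat v\) in \(Q_\delta(X_0)\), with equality at \(X_0\). Moreover
\[
  \partial_tP_1-F(D^2P_1)\le\mu+\frac\eps2+(1+2N\Lambda)S\delta .
\]
Let \(X_1\) realize the minimum for \(X_0\). Then \(|X_0-X_1|\le\rho\), so \(Q_\delta(X_1)\subset Q_1\). For \(X\in Q_\delta(X_1)\),
\[
  v(X)\ge\hat v(X+X_0-X_1)-\frac{|X_0-X_1|^2}\kappa\ge P_1(X+X_0-X_1)-\frac{|X_0-X_1|^2}\kappa\eqqcolon P(X),
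\]
with equality at \(X=X_1\). The numbers \(\rho\) and \(S\) are comparable to fixed powers of \(\eps\). Hence all the requirements hold with \(\delta=\eps^k\) if \(k\) is large and \(\eps_0\) is small.
\end{proof}

For the rest of the paper we fix \(\theta\coloneqq\eta/(5k)\).

\begin{proposition}[Contact inequality]\label{prop:contact}
There are \(R_*\) and \(C\), depending only on \(N\) and on the constants in \textup{(H1)} and \textup{(H2)}, with the following property. Let \(Q=Q_R(X_0)\) with \(R\ge R_*\), and let \(g,\mu\in\R\) and \(H>0\). Assume that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(u\) is a super-solution of \(u_t-\I u\ge g\) in an open set containing \(Q\);
\item \(w\in C(\overline Q)\) satisfies \(w_t-F(D^2w)\le\mu\) and \(\|w\|_Q+R^2|\mu|\le H\);
\item \(w\le u\) in \(\overline Q\) and \(w(X_0)=u(X_0)\);
\item \(Z=Z(x)\ge0\) is a test function such that \(Z\le H\) in \(B_{2R}(x_0)\) and \(u\ge-Z\) in \(\RN\times(t_0-R^2,t_0]\).
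\end{enumerate}
Then
\begin{equation}\label{eq:contact}
  g\le\mu+CHR^{-2-\theta}+\sup_{x\in B_R(x_0)}\,\sup_{a,b}\int_{\{|y|>R\}}Z(x+y)\,\nu_{ab}(dy).
\end{equation}
\end{proposition}

\begin{proof}
Rescale \(Q\) to \(Q_1\), divide by \(H\), and apply Lemma~\ref{lem:parab} with \(\eps=R^{-\theta}\). In the original variables we obtain a cylinder \(Q_r(X_1)\subset Q\), with \(r=\eps^kR\), and a paraboloid \(P\le u\) in \(Q_r(X_1)\) such that \(P(X_1)=u(X_1)\) and
\[
  P_t-F(D^2P)\le\mu+HR^{-2-\theta},\qquad|P(x_1+y,t_1)|\le C\eps^{-k}H\Big(1+\frac{|y|^2}{R^2}\Big).
\]
Let \(\chi\in C_c^\infty(B_r(x_1))\) satisfy \(0\le\chi\le1\) and \(\chi=1\) in \(B_{r/2}(x_1)\). The test function \(\varphi\coloneqq\chi P-(1-\chi)Z\) lies below \(u\) in \(\RN\times(t_1-r^2,t_1]\) and equals \(u\) at \(X_1\). The difference \(\varphi-P=-(1-\chi)(P+Z)\) vanishes in \(B_{r/2}(x_1)\). By Lemma~\ref{lem:past} and \eqref{eq:basic},
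\[
  g\le P_t-F(D^2P)+\sup_{a,b}\int_{\{|y|>r/2\}}\big(|P(x_1+y,t_1)|+Z(x_1+y)\big)\,\nu_{ab}(dy).
\]
By \eqref{eq:moment}, the contribution of \(P\), and that of \(Z\) on \(\{|y|\le R\}\), are at most
\[
  C\eps^{-k}Hr^{-2-\eta}=CHR^{-2-\eta+k\theta(3+\eta)}\le CHR^{-2-\theta}.
\]
The remaining part is bounded by the last term in \eqref{eq:contact}.
\end{proof}

%=====================================================================
\section{Fundamental solutions and barrier estimates}\label{sec:barrier}

We now build barriers from the two fundamental solutions of \(F\), and we estimate the tail term in \eqref{eq:contact}.

\subsection{The elliptic fundamental solution}
By \cite[Theorem~3]{ASS11}, there are a unique \(\aE>-1\) and a solution \(\Phi\in C^1(\RN\setminus\{0\})\) of \(F(D^2\Phi)=0\) with the following property. If \(\aE\ne0\), then \(\Phi\) is homogeneous of degree \(-\aE\) and \(\aE\Phi>0\). If \(\aE=0\), then \(\Phi(sx)=\Phi(x)-\log s\) for \(s>0\).

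Let \(\zeta(r)\) be \(r^{-\aE}\), \(-\log r\) or \(-r^{-\aE}\), according to whether \(\aE\) is positive, zero or negative. Then \(\Phi=\zeta(d)\), where \(d\) is a positive \(C^1\) function on \(\RN\setminus\{0\}\), homogeneous of degree one. We set \(d(0)=0\). Since \(x\cdot\nabla d=d\), we have \(c|x|\le d\le C|x|\) and \(c\le|\nabla d|\le C\). For a function \(h\) of one variable put
\[
  \D h(r)\coloneqq h''(r)+\frac{\aE+1}r\,h'(r).
\]

\begin{lemma}[Functions of \(d\)]\label{lem:gauge}
Let \(h\) be of class \(C^2\) with \(h'<0\) on an open interval in \((0,\infty)\). Where \(d\) belongs to this interval, \(w=h(d)\) satisfies
\[
  c(\D h)_+(d)-C(\D h)_-(d)\le F(D^2w)\le C(\D h)_+(d)-c(\D h)_-(d),
\]
with constants that depend only on \(F\).
\end{lemma}

\begin{proof}
Write \(h=f\circ\zeta\). Then \(f'>0\), and \(f''(\zeta)(\zeta')^2=\D h\) because \(\D\zeta=0\). If \(\varphi\) touches \(w\) from above at a point, then \(\psi\coloneqq f^{-1}(\varphi)\) touches \(\Phi\) from above. At that point \(F(D^2\psi)\ge0\) and \(\nabla\psi=\nabla\Phi\), so
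\[
  D^2\varphi=f'(\Phi)\,D^2\psi+\D h(d)\,\nabla d\otimes\nabla d .
\]
Homogeneity and ellipticity of \(F\) give the first inequality. The second is obtained by touching from below.
\end{proof}

\subsection{The parabolic fundamental solution}
By \cite[Theorem~1.1]{AT10}, there are a unique \(\aP>0\) and a solution of \(\Theta_t=F(D^2\Theta)\) in \(\RN\times(0,\infty)\) of the form
\[
  \Theta(x,t)=t^{-\aP/2}\,\Theta(x/\sqrt t,1),\qquad0<\Theta(x,1)\le Ce^{-c|x|^2}.
\]
Our \(\aP\) is twice the exponent \(\alpha^+\) of \cite{AT10}. If \(f(t)>0\) is smooth, then \(w=f(t)\Theta\) solves \(w_t-F(D^2w)=f'(t)\Theta\).

To control the region \(|x|\gg\sqrt t\) we use the following functions and sets, defined for \(\gamma,m>0\):
\[
  Y_\gamma(x,t)\coloneqq t\,(t+|x|^2)^{-\gamma/2-1},\qquad\mathcal C_m\coloneqq\{|x|\le m\sqrt t\}.
\]
We call \(Q_R(X_0)\) with \(R=\sqrt{t_0}/2\) the \emph{natural cylinder} of \(X_0\). On \(B_{2R}(x_0)\times(t_0-\frac94R^2,t_0]\), the quantities \(t\), \(t+|x|^2\) and \(Y_\gamma\) are comparable to their values at \(X_0\).

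\begin{lemma}[Polynomial correctors]\label{lem:Y}
For every \(\gamma>0\) there are \(C\) and \(m\) such that
\begin{equation}\label{eq:Y}
  \partial_tY_\gamma-\M^+(D^2Y_\gamma)\ge\frac{Y_\gamma}{2t}-C\,t^{(\aP-\gamma)/2-1}\,\Theta\,\mathbf 1_{\mathcal C_m},
\end{equation}
and, on the natural cylinder \(Q\) of any point \(X_0\),
\begin{equation}\label{eq:Ynorm}
  \|Y_\gamma\|_Q+t_0^{(\aP-\gamma)/2}\|\Theta\|_Q\le CY_\gamma(X_0).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\[
  \partial_tY_\gamma-\M^+(D^2Y_\gamma)\ge\frac{Y_\gamma}t\Big(1-\frac{Ct}{t+|x|^2}\Big).
\]
If \(m\) is large, the bracket is at least \(\frac12\) outside \(\mathcal C_m\). In \(\mathcal C_m\) we have \(Y_\gamma\le t^{-\gamma/2}\le Ct^{(\aP-\gamma)/2}\Theta\). This proves \eqref{eq:Y}. The Gaussian bound implies \(t^{(\aP-\gamma)/2}\Theta\le CY_\gamma\) everywhere. Together with the interior estimate in (P1), it gives the bound for \(\Theta\) in \eqref{eq:Ynorm}. The bound for \(Y_\gamma\) follows from \(\sqrt t\,|\nabla Y_\gamma|+t\,|\partial_tY_\gamma|\le CY_\gamma\).
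\end{proof}

\subsection{The mass near the origin}
For \(\ell>0\) let
\[
  \rho_\ell(x)\coloneqq(\ell^2+|x|^2)^{1/2},\qquad Z_\ell\coloneqq\rho_\ell^{-\beta}.
\]
The function \(\rho_\ell\) is Lipschitz with constant one. The last term in the next estimate comes from the jumps to the center of the profile. It becomes small when \(\ell\) is large.

\begin{lemma}[Tail estimate]\label{lem:mass}
Assume that \(r^pJ(r)\) is bounded, and let \(\gamma\ge\beta\) with \(\gamma>N\). Then, for \(\ell\ge8r_0\), \(R>0\) and \(x\in\RN\),
\[
  \int_{\{|y|>R\}}Z_\ell(x+y)\,\nu_{ab}(dy)\le CZ_\ell(x)\Big(R^{-2-\eta}+\ell^{N-\gamma}\rho_\ell(x)^{\gamma-p}\Big),
\]
where \(C\) does not depend on \(\ell\), \(R\), \(x\), \(a\) or \(b\).
\end{lemma}

\begin{proof}
Put \(\rho=\rho_\ell(x)\) and \(E\coloneqq\{z:\rho_\ell(z)<\rho/2\}\). If \(x+y\notin E\), then \(Z_\ell(x+y)\le2^\beta Z_\ell(x)\). By \eqref{eq:moment}, these \(y\) contribute at most \(CZ_\ell(x)R^{-2-\eta}\).

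Every \(z\in E+B_{r_0}\) satisfies \(|z|\le\rho\) and \(|z-x|\ge\rho/4\ge2r_0\). The function \(Z_\ell\) varies by a bounded factor on balls of radius \(r_0\). Averaging over such balls and using (H2), we bound the remaining contribution by
\[
  C\int_{E+B_{r_0}}Z_\ell(z)\,\nu_{ab}(B_{r_0}(z-x))\,dz\le C\rho^{-p}\int_{B_\rho}Z_\ell\,dz
  \le C\rho^{\gamma-\beta-p}\int_{\RN}\rho_\ell(z)^{-\gamma}\,dz .
\]
The last integral equals \(C\ell^{N-\gamma}\).
\end{proof}

%=====================================================================
\section{Existence of super-solutions}\label{sec:existence}

Since the barriers are not smooth, we do not claim that they are super-solutions for \(\I\). We use them to bound all compactly supported sub-solutions of a problem with a fixed source, and we then take the supremum of these sub-solutions.

\subsection{Perron's method}
Let \(\mathcal O\) be \(\RN\) in the elliptic case and \(\RN\times(T_0,\infty)\) in the parabolic case. Given a positive continuous function \(g\) on \(\mathcal O\), let \(\mathcal S(g)\) be the set of non-negative \(v\in C_c(\mathcal O)\) that are sub-solutions of \(v_t-\I v\le g\). At a zero of \(v\) the sub-solution inequality is automatic, since a test function touching from above has a global minimum there. In particular, in the parabolic case we may extend \(v\) by zero to \(t\le T_0\). The set \(\mathcal S(g)\) is closed under finite maxima. The next lemma is Perron's argument \cite{CIL92} in the form that we need.

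\begin{lemma}\label{lem:perron}
If \(U\coloneqq\sup_{v\in\mathcal S(g)}v\) is finite everywhere, then \(U\) is a positive super-solution of \(U_t-\I U\ge g\) in \(\mathcal O\).
\end{lemma}

\begin{proof}
We treat the parabolic case. For the elliptic case, delete the variable \(t\). The function \(U\) is lower semicontinuous. It is positive because, by \eqref{eq:basic}, small multiples of non-negative functions in \(C_c^\infty(\mathcal O)\) belong to \(\mathcal S(g)\).

Suppose that a test function \(\varphi\) touches \(U\) from below at \(X_0\) in a strip \(\{|t-t_0|\le s\}\subset\mathcal O\), and that \(\varphi_t-\I\varphi<g\) at \(X_0\). For small \(\eps>0\) and \(r\in(0,s)\), the function
\[
  \psi\coloneqq\varphi-\eps|X-X_0|^2+\eps r^2/2
\]
satisfies \(\psi_t-\I\psi<g\) in \(B\coloneqq\{|X-X_0|<r\}\). In the rest of the strip we have \(\psi<U\), and the set where \(\psi\ge0\) is compact. Taking a finite maximum, we find \(v\in\mathcal S(g)\) with \(v>\psi\) at all points of the strip outside \(B\).

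Let \(\bar v\) be \(\max\{v,\psi\}\) in \(B\) and \(v\) elsewhere. A test function that touches \(\bar v\) from above either touches \(v\) from above, or touches \(\psi\) from above at a point of \(B\). Hence \(\bar v\in\mathcal S(g)\). This contradicts \(\bar v(X_0)\ge\psi(X_0)>U(X_0)\).
\end{proof}

\subsection{Proof of the existence theorems}

\begin{proof}[Proof of Theorem~\ref{thm:E}\,\textup{(ii)}]
Assume \eqref{eq:condE}. No constant in this proof depends on \(\ell\).

\step1 The barrier. Let \(W\coloneqq h(d)\) with \(h(r)=(\ell^2+r^2)^{-\beta/2}\). Then \(cZ_\ell\le W\le CZ_\ell\) and \(|\nabla W|\le C\rho_\ell^{-\beta-1}\). Moreover
\[
  \D h=-\beta(\ell^2+r^2)^{-\beta/2-1}\Big(\aE+2-\frac{(\beta+2)r^2}{\ell^2+r^2}\Big)\le-\beta(\aE-\beta)(\ell^2+r^2)^{-\beta/2-1}.
\]
By Lemma~\ref{lem:gauge},
\begin{equation}\label{eq:WE}
  -F(D^2W)\ge c\rho_\ell^{-\beta-2}=cZ_\ell^q
\end{equation}
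away from the origin. Near the origin \(W\le W(0)-c\ell^{-\beta-2}|x|^2\). So a function touching \(W\) from below at \(0\) has Hessian at most \(-2c\ell^{-\beta-2}I\) there, and \eqref{eq:WE} holds in all of \(\RN\).

\step2 Absorption. We claim that every \(v\in\mathcal S(\eps Z_\ell^q)\) satisfies \(v\le W\), if \(\ell\) is large and \(\eps\) is small. Otherwise \(s\coloneqq\max v/W>1\) is attained at some \(x_0\). Put \(\rho=\rho_\ell(x_0)\) and \(R=\rho/4\), so that \(\rho_\ell\) is comparable to \(\rho\) in \(B_{2R}(x_0)\). We apply Proposition~\ref{prop:contact} to \(\widetilde\I\), with \(u=-v\), \(w=-sW\) and
\[
  g=-C\eps\rho^{-\beta-2},\qquad\mu=-cs\rho^{-\beta-2},\qquad H=Cs\rho^{-\beta},\qquad Z=CsZ_\ell .
\]
By \eqref{eq:condE} and (H2), Lemma~\ref{lem:mass} applies with \(p=\max\{\beta+2,N+2+\eta\}\) and \(\gamma=p-2\). It bounds the tail term by \(Cs\ell^{-\eta}\rho^{-\beta-2}\). Multiplying \eqref{eq:contact} by \(\rho^{\beta+2}\), we get
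\[
  s\,\big(c-C\ell^{-\theta}-C\ell^{-\eta}\big)\le C\eps .
\]
Since \(s>1\), this is impossible for \(\ell\) large and \(\eps\) small.

\step3 The source term. Lemma~\ref{lem:perron} gives \(U\) with \(0<U\le CZ_\ell\) and \(-\I U\ge\eps Z_\ell^q\). For small \(\kappa>0\) the function \(u=\kappa U\) satisfies \(-\I u\ge\kappa\eps Z_\ell^q\ge u^q\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}\,\textup{(ii)}]
Assume \eqref{eq:condP}, and let \(V(x,t)\coloneqq(t+|x|^2)^{-\beta/2}\). Note that \(V^q=Y_\beta/t\le V/t\).

\step1 The barrier. We have \(V_t-\M^+(D^2V)\ge-CV^q\). For \(k_1,k_2>0\) let
\[
  W_0\coloneqq V+k_1Y_\beta+k_2\,t^{(\aP-\beta)/2}\,\Theta .
\]
By \eqref{eq:Y},
\[
  \partial_tW_0-F(D^2W_0)\ge\Big(\frac{k_1}2-C\Big)V^q+\Big(k_2\frac{\aP-\beta}2-Ck_1\Big)t^{(\aP-\beta)/2-1}\,\Theta .
\]
Since \(\beta<\aP\), we can fix \(k_1\) and then \(k_2\) so that the right-hand side is at least \(V^q\). For \(t\ge1\) put \(W\coloneqq(2-t^{-\theta/4})W_0\). Then \(V\le W\le CV\) and
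\[
  W_t-F(D^2W)\ge V^q+\frac\theta4\,t^{-1-\theta/4}\,V .
\]
By \eqref{eq:Ynorm}, \(\|W\|_Q\le CV(X_0)\) on the natural cylinder \(Q\) of any \(X_0\) with \(t_0\ge2\).

\step2 Absorption. We claim that every \(v\in\mathcal S(\eps V^q)\) satisfies \(v\le W\), if \(T_0\) is large and \(\eps\) is small. Otherwise \(s\coloneqq\max v/W>1\) is attained at some \(X_0\) with \(t_0>T_0\). Write \(V_0=V(X_0)\) and \(\ell=\sqrt{t_0}\). We apply Proposition~\ref{prop:contact} to \(\widetilde\I\) in the natural cylinder of \(X_0\), with \(u=-v\), \(w=-sW\) and
\[
  g=-C\eps V_0^q,\qquad\mu=-cs\big(V_0^q+t_0^{-1-\theta/4}V_0\big),\qquad H=CsV_0,\qquad Z=CsZ_\ell .
\]
By \eqref{eq:condP} and (H2), Lemma~\ref{lem:mass} applies with \(p=\gamma=\max\{\beta,N+2+\eta\}\). It bounds the tail term by \(Cs\,t_0^{-1-\eta/2}V_0\). Since \(\theta\le\eta\), inequality \eqref{eq:contact} becomes
\[
  (cs-C\eps)V_0^q+\frac{sV_0}{t_0}\big(c\,t_0^{-\theta/4}-C\,t_0^{-\theta/2}\big)\le0 .
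\]
This is impossible for \(T_0\) large and \(\eps\) small.

\step3 The source term. Lemma~\ref{lem:perron} gives \(U\) with \(0<U\le CV\) and \(U_t-\I U\ge\eps V^q\) for \(t>T_0\). For small \(\kappa>0\), the function \(u(x,t)=\kappa U(x,t+T_0)\) has the required properties.
\end{proof}

%=====================================================================
\section{The Liouville-type theorems}\label{sec:liouville}

In this section, the \emph{elliptic case} means that \(u\) is a positive super-solution of \eqref{eq:LE} in the exterior of a ball, say in \(\{|x|>R_0\}\). The \emph{parabolic case} means that \(u\) is a positive super-solution of \eqref{eq:Fu}. Constants in lower bounds may depend on \(u\). By lower semicontinuity, \(u\) has a positive minimum on every compact set where it is positive.

We prove one upper bound and two kinds of lower bounds. Each kind yields one of the two conditions in \eqref{eq:condE} and \eqref{eq:condP}.

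\subsection{A universal upper bound}
We use a self-similar sub-solution that blows up, a device that appears in \cite{SW97}. Ours is quadratic in \(x\), so \(\I\) acts on it exactly as \(F\) does. The lemma applies in particular to functions that do not depend on \(t\).

\begin{lemma}[Upper bound]\label{lem:upper}
Let \(u\ge0\) be defined in \(\RN\times(0,\infty)\), and suppose that it is a super-solution of \(u_t-\I u\ge u^q\) in \(B_R(z)\times(0,\infty)\). Then
\[
  \min_{\overline{B_R(z)}}u(\cdot,\tau)\le CR^{-\beta}\qquad\text{for every }\tau>0,
\]
where \(C\) depends only on \(N\), \(\Lambda\) and \(q\).
\end{lemma}

\begin{proof}
Translate so that \(z=0\) and \(\tau=0\). Fix \(S\) so large that
\[
  \frac\beta2(1-\xi)-\xi+\frac14<S^{q-1}(1-\xi)^q\qquad\text{for }0\le\xi\le1 .
\]
This is possible because the left-hand side is negative near \(\xi=1\). Let \(T_1\coloneqq R^2/(16N\Lambda)\). For \(T\in(T_1,2T_1]\) and \(t<T\) set
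\[
  w\coloneqq S(T-t)^{-\beta/2}(1-\xi),\qquad\xi\coloneqq\frac{|x|^2}{8N\Lambda(T-t)} .
\]
For \(t\ge0\) we have \(w\le0\) outside \(B_R\). Where \(w>0\),
\[
  w_t-\I w\le S(T-t)^{-\beta/2-1}\Big(\frac\beta2(1-\xi)-\xi+\frac14\Big)<w^q .
\]

Suppose that \(u(\cdot,0)>ST_1^{-\beta/2}\) in \(\overline{B_R}\). Then \(w\le u\) at \(t=0\). We claim that \(w\le u\) in \(\RN\times[0,T_1]\). Let \(\kappa\) be the maximum of \(qw_+^{q-1}\) on this strip. If the claim fails, \(e^{-\kappa t}(w-u)\) attains a maximum \(m>0\) on the strip, at a point where \(t>0\) and \(w>u\ge0\). Applying Lemma~\ref{lem:past} to \(w-me^{\kappa t}\), we obtain at that point
\[
  u^q\le w_t-\I w-\kappa(w-u)<w^q-\kappa(w-u)\le u^q,
\]
which is absurd. Hence \(u(0,T_1)\ge S(T-T_1)^{-\beta/2}\) for all \(T\in(T_1,2T_1]\). This is impossible, since \(u\) is finite. So the minimum is at most \(ST_1^{-\beta/2}\).
\end{proof}

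\subsection{The lower bound produced by the tail}
This is the only place where the lower bound in (H2) is used.

\begin{lemma}[Necessity of the tail conditions]\label{lem:tail}
In the elliptic case \(r^{\beta+2}J(r)\) is bounded. In the parabolic case \(r^\beta J(r)\) is bounded.
\end{lemma}

\begin{proof}
Fix \(z_0\) and \(\phi\in C_c^\infty(B_{2r_0}(z_0))\) such that \(0\le\phi\le u\) and \(\phi\ge c\) in \(B_{r_0}(z_0)\). In the parabolic case we require \(\phi\le u(\cdot,t)\) for all \(t\in[1,2]\). Let \(R\) be large and \(|z-z_0|=3R\). Then \(B_{2R}(z)\) is disjoint from the support of \(\phi\), and in the elliptic case it lies in \(\{|x|>R_0\}\). For \(x\in B_{2R}(z)\), (H2) gives
\[
  L_{ab}\phi(x)\ge c\,\nu_{ab}(B_{r_0}(z_0-x))\ge j,\qquad\text{where }j\coloneqq cK^{-1}J(10R).
\]
We may assume \(j>0\). In the elliptic and in the parabolic case, respectively, set
\[
  w\coloneqq\frac j{4N\Lambda}\big(4R^2-|x-z|^2\big),\qquad\qquad
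  w\coloneqq\frac j4\Big(t-1-\frac{|x-z|^2}{2R^2}\Big)\quad(1\le t\le2).
\]
In both cases \(w\le0\) outside \(B_{2R}(z)\), and \(w_t-F(D^2w)\le j/2\) for large \(R\). In the second case also \(w\le0\) at \(t=1\). By \eqref{eq:basic},
\[
  w_t-\I(w+\phi)\le-j/2<0\qquad\text{in }B_{2R}(z).
\]

Suppose that \(m\coloneqq\max(w-u)>0\). The maximum is attained at a point with \(x\in B_{2R}(z)\), and with \(t>1\) in the parabolic case. The function \(w-m+\phi\) lies below \(u\): this is clear outside the support of \(\phi\), and on the support it is at most \(\phi\). It touches \(u\) at the maximum point, which contradicts Lemma~\ref{lem:past}. Hence \(w\le u\).

In \(\overline{B_R(z)}\) we therefore have \(u\ge cR^2J(10R)\) in the elliptic case, and \(u(\cdot,2)\ge cJ(10R)\) in the parabolic case. Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\subsection{Hadamard properties}
Since \(u\ge0\), in the next two proofs we use Proposition~\ref{prop:contact} with \(Z=0\).

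\begin{proposition}[Elliptic lower bounds]\label{prop:hadE}
In the elliptic case the following estimates hold for large \(|x|\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(\gamma>\max\{\aE,0\}\), then \(u(x)\ge c|x|^{-\gamma}\).
\item If \(\aE>0\), then \(u(x)\ge c|x|^{-\aE}\).
\item If \(\beta=\aE\), then \(u(x)\ge c|x|^{-\aE}\log|x|\).
\end{enumerate}
\end{proposition}

\begin{proof}
In the three cases we take, respectively,
\[
  h(r)=r^{-\gamma},\qquad h(r)=r^{-\aE}+r^{-\aE-\theta/2},\qquad h(r)=r^{-\aE}\log r .
\]
For large \(r\) these functions are positive and satisfy \(0<-rh'\le Ch\). They tend to zero, and
\[
  \D h=\gamma(\gamma-\aE)r^{-\gamma-2},\qquad
  \D h=\tfrac\theta2\big(\aE+\tfrac\theta2\big)r^{-\aE-2-\theta/2},\qquad
  \D h=-\aE r^{-\aE-2}.
\]
Fix \(R_1>R_0\) large. Then fix \(s>0\) so small that \(u\ge sh(d)\) in \(\{R_1\le|x|\le2R_1\}\). It is enough to prove that \(u\ge s(h(d)-\kappa)\) in \(\{|x|\ge R_1\}\) for every \(\kappa>0\).

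Suppose that this fails. The set \(\{|x|\ge R_1,\ h(d)>\kappa\}\) is bounded, and \(u/(h(d)-\kappa)\) attains on it a minimum \(s_*\in(0,s)\), at a point with \(|x_0|>2R_1\). Let \(R=|x_0|/2\). The function \(w=s_*(h(d)-\kappa)\) touches \(u\) from below at \(x_0\) in \(\overline{B_R(x_0)}\). As \(\kappa<h(d(x_0))\), we may apply Proposition~\ref{prop:contact} with \(H=Cs_*h(R)\), taking \(\mu\) from Lemma~\ref{lem:gauge}.

\case{(a)} With \(g=0\) and \(\mu=-cs_*R^{-\gamma-2}\) we get \(c\le CR^{-\theta}\). This is false if \(R_1\) is large.

\case{(b)} With \(g=0\) and \(\mu=-cs_*R^{-\aE-2-\theta/2}\) we get \(cR^{-\theta/2}\le CR^{-\theta}\). This is again false if \(R_1\) is large.

\case{(c)} By (b), we have \(u^q\ge c|x|^{-\aE-2}\) for large \(|x|\). So we may take \(g=c_1R^{-\aE-2}\), where \(c_1>0\) does not depend on \(s\) or \(\kappa\). With \(\mu=Cs_*R^{-\aE-2}\) we get \(c_1\le Cs_*(1+R^{-\theta}\log R)\le Cs\). This is false if \(s\) is small.
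\end{proof}

\begin{proposition}[Parabolic lower bounds]\label{prop:hadP}
In the parabolic case the following estimates hold for large \(t\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every \(m>0\), \(u\ge c\,t^{-\aP/2}\) in \(\mathcal C_m\).
\item If \(\beta=\aP\), then \(u\ge c\,t^{-\aP/2}\log t\) in \(\mathcal C_1\).
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 The barriers. For (a) let \(Y=Y_{\aP+\theta/2}\) and
\[
  W\coloneqq(1+k_1t^{-\theta/4})\,\Theta-Y .
\]
If \(k_1\) is large, Lemma~\ref{lem:Y} gives
\begin{equation}\label{eq:Wa}
  W_t-F(D^2W)\le-\frac Y{2t},\qquad\|W\|_Q\le Ct_0^{\theta/4}\,Y(X_0),
\end{equation}
where \(Q\) is the natural cylinder of a point \(X_0\) with \(t_0\ge2\).

For (b) let \(Y=Y_{\aP}\), choose \(k_2\) with \(\Theta\le k_2Y\), and set
\[
  W\coloneqq\Theta\log t-4k_2Y .
\]
By Lemma~\ref{lem:Y}, there is \(m\) such that, for \(t>1\) and \(t_0\ge2\),
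\begin{equation}\label{eq:Wb}
  W_t-F(D^2W)\le-\frac{k_2Y}t+Ct^{-\aP/2-1}\,\mathbf 1_{\mathcal C_m},\qquad\|W\|_Q\le CY(X_0)\log t_0 .
\end{equation}

In both cases the set \(\{W\ge0\}\) is bounded on compact intervals of time, because \(\Theta\) has Gaussian decay and \(Y\) has polynomial decay. Also, for large \(t\), the function \(W\) itself satisfies the lower bound that we want for \(u\). So it is enough to prove \(u\ge sW\) for large \(t\), with some \(s>0\).

\step2 The contact point. Fix \(t_1\) large. Then fix \(s>0\) so small that \(u\ge sW\) for \(t_1/2\le t\le t_1\). Suppose that \(u<sW\) at some point with time \(T>t_1\). On \(\{W>0,\ t_1/2\le t\le T\}\), the quotient \(u/W\) attains a minimum \(s_*\in(0,s)\), at a point \(X_0\) with \(t_0>t_1\). Thus \(w=s_*W\) touches \(u\) from below at \(X_0\) in the closure of the natural cylinder \(Q\). We apply Proposition~\ref{prop:contact} in \(Q\).

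\step3 Proof of (a). By \eqref{eq:Wa} we may take \(g=0\), \(\mu=-cs_*Y(X_0)/t_0\) and \(H=Cs_*t_0^{\theta/4}Y(X_0)\). Then \eqref{eq:contact} gives \(c\le Ct_0^{-\theta/4}\). This is false if \(t_1\) is large.

\step4 Proof of (b). We use \eqref{eq:Wb} with \(H=Cs_*Y(X_0)\log t_0\). If \(Q\) does not meet \(\mathcal C_m\), we take \(g\) and \(\mu\) as in Step~3 and get \(c\le Ct_0^{-\theta/2}\log t_0\). This is false if \(t_1\) is large.

If \(Q\) meets \(\mathcal C_m\), then a neighborhood of \(Q\) lies in \(\mathcal C_{2m+2}\), and \(Y(X_0)\) is comparable to \(t_0^{-\aP/2}\). By (a) and \(\aP q=\aP+2\), we may take \(g=c_1t_0^{-\aP/2-1}\), where \(c_1>0\) does not depend on \(s\). With \(\mu=Cs_*t_0^{-\aP/2-1}\), inequality \eqref{eq:contact} gives \(c_1\le Cs_*\le Cs\). This is false if \(s\) is small.
\end{proof}

\subsection{Proof of the Liouville-type theorems}

\begin{proof}[Proof of Theorem~\ref{thm:E}\,\textup{(i)}]
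Let \(u\) be a positive super-solution in the exterior of a ball. By Lemma~\ref{lem:tail}, the second condition in \eqref{eq:condE} holds. For large \(R\) and \(|z|=2R\), Lemma~\ref{lem:upper} gives a point of \(\overline{B_R(z)}\) at which \(u\le CR^{-\beta}\). If \(\beta>\aE\), this contradicts Proposition~\ref{prop:hadE}\,(a) with any \(\gamma\in(\max\{\aE,0\},\beta)\). If \(\beta=\aE\), it contradicts Proposition~\ref{prop:hadE}\,(c). Hence \(\beta<\aE\), and \eqref{eq:condE} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}\,\textup{(i)}]
Let \(u\) be a positive super-solution. By Lemma~\ref{lem:tail}, the second condition in \eqref{eq:condP} holds. Lemma~\ref{lem:upper} with \(R=\sqrt t\) gives
\[
  \min_{|x|\le\sqrt t}u(x,t)\le Ct^{-\beta/2}.
\]
This contradicts Proposition~\ref{prop:hadP}\,(a) if \(\beta>\aP\), and Proposition~\ref{prop:hadP}\,(b) if \(\beta=\aP\). Hence \(\beta<\aP\), and \eqref{eq:condP} holds.
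\end{proof}

Corollary~\ref{cor:power} follows because, for \(J(r)=r^{-N-\sigma}\), the tail conditions in \eqref{eq:condE} and \eqref{eq:condP} read \(\beta\le N+\sigma-2\) and \(\beta\le N+\sigma\).

\begin{remark}\label{rem:order}
We always have \(\aP\ge\aE\). Indeed, apply the two theorems to \(F\) itself. If \(0<\beta<\aE\), then \eqref{eq:LE} has a positive super-solution. It is a stationary super-solution of \eqref{eq:Fu}, so \(\beta<\aP\).
\end{remark}

%=====================================================================
\section{Examples}\label{sec:examples}

The following operators show that the tail conditions are active already for concave, rotationally invariant operators with smooth kernels.

\begin{example}\label{ex}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Rotations of one dispersal kernel.} Let \(k\) be an even probability density on \(\RN\) with
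\[
  \frac12\int_{\RN}y\otimes y\,k(y)\,dy=\operatorname{diag}(\eps,1,\dots,1),\qquad0<\eps<1,
\]
and let
\[
  \I u(x)=\inf_{O\in O(N)}\int_{\RN}\big(u(x+Oy)-u(x)\big)\,k(y)\,dy .
\]
Then \(F(M)=\tr M-(1-\eps)\mu_{\max}(M)\), where \(\mu_{\max}\) is the largest eigenvalue. For \(\alpha>0\),
\[
  F(D^2|x|^{-\alpha})=\alpha\big(\eps(\alpha+1)-(N-1)\big)|x|^{-\alpha-2}.
\]
Hence \(\aE=(N-1)/\eps-1\). Given \(\sigma>2\), a linear change of variables in a multiple of \((1+|y|^2)^{-(N+\sigma)/2}\) produces such a density, with \(J(r)=r^{-N-\sigma}\). If \(\eps\) is small, then \(\aP\ge\aE>N+\sigma\) by Remark~\ref{rem:order}. So both exponents in Corollary~\ref{cor:power} are determined by the tail.

\item \emph{The same covariance with three different tails.} In (a) take \(N=2\) and \(\eps=1/8\), so that \(\aE=7\) and \(\aP\ge7\). The table gives the exact ranges in which positive super-solutions exist.
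\[
\begin{array}{c|cc}
  \text{behavior of }k\text{ at infinity}&\text{inequality \eqref{eq:LE}}&\text{inequality \eqref{eq:Fu}}\\
  \hline
  \text{compact support}&q>9/7&q>1+2/\aP\\
  \text{comparable to }|y|^{-5}&q\ge5/3&q\ge7/5\\
  \text{comparable to }|y|^{-5}\log|y|&q>5/3&q>7/5
\end{array}
\]
The three operators have the same \(F\). The last two rows show that a logarithmic factor in the kernel decides the endpoint.

\item \emph{Pucci's operator plus linear dispersal.} On \(\R^2\) let
\[
  \I u=\inf_{I\le A\le15I}\tr(AD^2u)+k*u-u,
\]
where \(k\) is a radial probability density comparable to \((1+|y|)^{-5}\), with \(\int y_1^2\,k(y)\,dy=2\). Then \(F\) is Pucci's minimal operator with ellipticity constants \(2\) and \(16\), and again \(\aE=7\). Inequality \eqref{eq:LE} has a positive super-solution if and only if \(q\ge5/3\). For \(F\) the range is \(q>9/7\), and for the local part of \(\I\) alone it is \(q>8/7\).
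\end{enumerate}
\end{example}

\end{document}
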